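\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{A short proof of the Nagasawa--Nakamura interpolation inequalities,
with optimal exponents
\footnote{2020 Mathematics Subject Classification: 53A04, 26D10}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagasawa and Nakamura estimated the deviation of curvature of a closed plane
curve, and its derivatives, by a higher derivative and the isoperimetric
deficit. We give a short proof of their theorem by viewing the unit tangent
from a uniformly rotating frame. The same argument yields an absolute constant
and the optimal powers of the deficit.
\\[0.3cm]
{\it Keywords}: plane curve, isoperimetric deficit, deviation of curvature,
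interpolation inequalities
\end{abstract}

\section{Introduction}

Consider a closed plane curve of length $L$ and rotation number $1$, with
arc-length parametrization $f:\mathbb{R}/L\mathbb{Z}\to\mathbb{C}$. It need not
be convex or simple. Its curvature $\kappa$, deviation of curvature
$\tilde\kappa$ and signed area $A$ are defined by
\[
	f''=i\kappa f',
	\qquad
	\tilde\kappa=\kappa-\frac{2\pi}{L},
	\qquad
	A=\frac12\,\Im\int_0^L\overline{f}f'\,ds .
\]
The assumption on the rotation number says that $\tilde\kappa$ has mean zero.
As in \cite{NN1}, we measure how far the curve is from a circle by the scale
invariant quantities
\[
	I_{-1}=1-\frac{4\pi A}{L^2},
	\qquad
	I_\ell=L^{2\ell+1}\int_0^L|\tilde\kappa^{(\ell)}|^2ds
	\quad(\ell=0,1,2,\dots).
\]
The main theorem of Nagasawa--Nakamura \cite[Theorem 3.1]{NN1} states that for
integers $0\leqq\ell\leqq m$ there is a constant $C=C(\ell,m)$ with
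\begin{equation}
	I_\ell\leqq
	C\left(I_{-1}^{\frac{m-\ell}{2}}I_m
	+I_{-1}^{\frac{m-\ell}{m+1}}I_m^{\frac{\ell+1}{m+1}}\right).
	\label{NN}
\end{equation}
It has been applied to the convergence of global solutions of several curvature
flows with non-convex initial curves \cite{NN1,N1,N2}.

The proof in \cite{NN1} starts from a recurrence relation, by which the first
six moments of the squared Fourier coefficients of $f$ are expressed
geometrically. These identities lead to
\begin{equation}
	I_0^2\leqq I_{-1}\,L^3\int_0^L
	\left\{\kappa^3\tilde\kappa+(\tilde\kappa')^2\right\}ds .
	\label{old}
\end{equation}
One then expands $\kappa^3\tilde\kappa$ in powers of $\tilde\kappa$, applies
the Gagliardo--Nirenberg inequalities in $L^2$, $L^3$ and $L^4$, and absorbs
terms by Young's inequality. The same derivation of \eqref{old} appears in
Wheeler \cite[Appendix A]{W}, who credits the technique to Andrews. The
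extension of \eqref{NN} to higher rotation numbers in \cite{NN2} also follows
this route.

We keep from these works the idea of bounding $I_0^2$ by the product of
$I_{-1}$ and a curvature integral, but we obtain the bound from the function
\[
	w=e^{-2\pi is/L}f' .
\]
Its variance is at most $2I_{-1}$, and $|w'|=|\tilde\kappa|$. Hence one
integration by parts takes the place of the recurrence relation and the higher
moment identities, and it produces no lower order terms. This is done in
Section 2. In Section 3 the monotonicity of the ratios $I_j/I_{j+1}$ settles
all $\ell$ and $m$ at once, with no absorption argument. Of the
Gagliardo--Nirenberg inequalities only two one-line cases remain, and they are
proved where they are used. The result, Theorem \ref{main}, is \eqref{NN} with
$C=4$, together with a version in which the exponent $\frac{m-\ell}2$ is raised
to $2(m-\ell)$.

The last section, which is not needed for the proof, shows that the exponents
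cannot be raised further.

\section{Preliminaries}

By scaling we assume from now on that $L=1$, and $\|\cdot\|$ denotes the norm
of $L^2(\mathbb{R}/\mathbb{Z})$. Thus $I_j=\|\tilde\kappa^{(j)}\|^2$ for
$j\geqq0$. Put
\[
	w=e^{-2\pi is}f',
	\qquad
	a_k=\int_0^1e^{-2\pi iks}f'\,ds\quad(k\in\mathbb{Z}).
\]
Then $a_0=0$, and $a_1$ is the mean of $w$. The following lemma is Hurwitz's
proof of the isoperimetric inequality \cite{H} with the remainder retained.
Stability estimates of this kind are classical (cf.\ \cite{F}).

\begin{lem}
\label{Hurwitz}
We have $\frac12\|w-a_1\|^2\leqq I_{-1}\leqq2\|w-a_1\|^2$.
\end{lem}

\begin{proof}
For $k\ne0$ the $k$-th Fourier coefficient of $f$ is $a_k/(2\pi ik)$.
Parseval's identity gives $1=\sum_{k\ne0}|a_k|^2$ and
$4\pi A=\sum_{k\ne0}|a_k|^2/k$. Therefore
\[
	I_{-1}=\sum_{k\ne0,1}\left(1-\frac1k\right)|a_k|^2,
	\qquad\mbox{while}\qquad
	\|w-a_1\|^2=\sum_{k\ne0,1}|a_k|^2 .
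\]
It remains to note that $\frac12\leqq1-\frac1k\leqq2$ for $k\ne0,1$.
\end{proof}

\begin{prop}
\label{alternative}
If $f\in H^3$, then at least one of the following holds:
\[
	\mbox{\rm (a)}\quad I_0^2\leqq4I_{-1}I_1,
	\qquad\qquad
	\mbox{\rm (b)}\quad I_0\leqq(4I_{-1})^2I_1 .
\]
\end{prop}

\begin{proof}
From $|f'|=1$ and $f''=i\kappa f'$ we get
\[
	|w|=1,\qquad
	w'=i\tilde\kappa w,\qquad
	w''=(i\tilde\kappa'-\tilde\kappa^2)w .
\]
Integration by parts gives
\[
	I_0=\|w'\|^2=-\int_0^1\overline{(w-a_1)}\,w''\,ds
	\leqq\|w-a_1\|\,\|w''\|,
\]
and so, by Lemma \ref{Hurwitz},
\[
	I_0^2\leqq2I_{-1}\left(I_1+\int_0^1\tilde\kappa^4ds\right).
\]
Since $\tilde\kappa$ has mean zero, it vanishes somewhere. In one period
$\tilde\kappa^2$ therefore goes from $0$ to its maximum and back, whence
\[
	\max\tilde\kappa^2\leqq\frac12\int_0^1|(\tilde\kappa^2)'|\,ds
	\leqq I_0^{\frac12}I_1^{\frac12} .
\]
As $\int_0^1\tilde\kappa^4ds\leqq I_0\max\tilde\kappa^2$, we arrive at
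$I_0^2\leqq4I_{-1}\max\{I_1,\,I_0^{3/2}I_1^{1/2}\}$. The two entries of the
maximum give (a) and (b) respectively.
\end{proof}

\section{Interpolation inequalities}

We now pass from the pair $I_0$, $I_1$ to an arbitrary pair $I_\ell$, $I_m$.
A power with exponent $0$ is read as $1$.

\begin{thm}
\label{main}
For integers $0\leqq\ell\leqq m$, every closed plane curve of class $H^{m+2}$
with rotation number $1$ satisfies
\begin{equation}
	I_\ell\leqq\max\left\{
	(4I_{-1})^{2(m-\ell)}I_m,\
	(4I_{-1})^{\frac{m-\ell}{m+1}}I_m^{\frac{\ell+1}{m+1}}
	\right\}.
	\label{sharp}
\end{equation}
It also satisfies \eqref{NN} with $C=4$.
\end{thm}

\begin{proof}
There is nothing to prove if $\ell=m$ or $\tilde\kappa\equiv0$, so we exclude
these cases. Each $\tilde\kappa^{(j)}$ has mean zero, and Wirtinger's
inequality reads $4\pi^2I_j\leqq I_{j+1}$ for $0\leqq j<m$. In particular
$I_0,\dots,I_m$ are positive. The standard estimate
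\[
	I_j=-\int_0^1\tilde\kappa^{(j-1)}\tilde\kappa^{(j+1)}ds
	\leqq I_{j-1}^{\frac12}I_{j+1}^{\frac12}
	\qquad(1\leqq j<m)
\]
shows that the ratios $r_j=I_j/I_{j+1}$ satisfy
\[
	\frac1{4\pi^2}\geqq r_0\geqq r_1\geqq\dots\geqq r_{m-1} .
\]
Let $r$ be the geometric mean of $r_\ell,\dots,r_{m-1}$. Then $r\leqq r_j$ for
$0\leqq j\leqq\ell$, and hence
\[
	I_\ell=r^{m-\ell}I_m,
	\qquad
	r^\ell I_\ell\leqq I_0,
	\qquad
	r\leqq\frac{I_0}{I_1} .
\]

In case (a) of Proposition \ref{alternative} we have
\[
	r^{m+1}I_m=r\cdot r^\ell I_\ell\leqq\frac{I_0^2}{I_1}\leqq4I_{-1},
	\qquad\mbox{that is,}\qquad
	r\leqq\left(\frac{4I_{-1}}{I_m}\right)^{\frac1{m+1}} .
\]
In case (b) we have $r\leqq(4I_{-1})^2$. In this case also
$r\leqq I_{-1}^{1/2}$, because
$r^4\leqq(4\pi^2)^{-3}(4I_{-1})^2\leqq I_{-1}^2$.
Inserting these bounds for $r$ into $I_\ell=r^{m-\ell}I_m$ proves both
assertions.
\end{proof}

\begin{rem}
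The argument extends to any rotation number $n\geqq1$, with
$\tilde\kappa=\kappa-2\pi n$ and $w=e^{-2\pi ins}f'$. The substitute for
$I_{-1}$ introduced in \cite{NN2} is, in our notation,
$\widetilde I_{-1}=\sum_{k\ne0}(1-\frac nk)^2|a_k|^2$. Since
$|k|\leqq(n+1)|k-n|$ for $k\ne n$, we have
$\|w-a_n\|^2\leqq(n+1)^2\widetilde I_{-1}$. Using this instead of Lemma
\ref{Hurwitz}, we obtain Theorem \ref{main} with
$\frac12(n+1)^2\widetilde I_{-1}$ in place of $I_{-1}$.
\end{rem}

\section{Optimality of the exponents}

A single family of curves shows that neither power of $I_{-1}$ in
\eqref{sharp} can be increased.

\begin{prop}
Let $0\leqq\ell<m$ and $\alpha,\beta,C>0$. Suppose that
\begin{equation}
	I_\ell\leqq C\left(I_{-1}^\alpha I_m
	+I_{-1}^\beta I_m^{\frac{\ell+1}{m+1}}\right)
	\label{test}
\end{equation}
for all smooth closed plane curves with rotation number $1$. Then
$\alpha\leqq2(m-\ell)$ and $\beta\leqq\frac{m-\ell}{m+1}$.
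\end{prop}

\begin{proof}
Fix a smooth function $\psi:\mathbb{R}\to[0,1]$, not identically zero, with
support in $(0,1)$. For $N>0$ and $0<\varepsilon\leqq\frac12$, let $\phi$ be
the $\frac12$-periodic function equal to $N\psi(s/\varepsilon)$ on
$[0,\frac12]$, and define $f$ by $f'=e^{i(2\pi s+\phi)}$. Since
$f'(s+\frac12)=-f'(s)$, this is a closed curve of length $1$, and its rotation
number is $1$. We have $\tilde\kappa=\phi'$, so that
\[
	I_j=c_jN^2\varepsilon^{-2j-1}\quad(j\geqq0),
	\qquad
	c_j=2\int_0^1|\psi^{(j+1)}|^2ds>0 .
\]
Moreover $w=e^{i\phi}$ has mean $a_1$, so Lemma \ref{Hurwitz} gives
\[
	I_{-1}\leqq2\|w-a_1\|^2\leqq2\|e^{i\phi}-1\|^2
	\leqq4\varepsilon\min\{4,N^2\}.
\]

First divide \eqref{test} by $I_m$ and let $N\to\infty$. This yields
\[
	\frac{c_\ell}{c_m}\,\varepsilon^{2(m-\ell)}\leqq C(16\varepsilon)^\alpha
\]
for all $\varepsilon\in(0,\frac12]$, and hence $\alpha\leqq2(m-\ell)$. Next
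take $\varepsilon=\frac12$. Then \eqref{test} implies
\[
	N^2\leqq C'\left(N^{2\alpha+2}+N^{2\beta+\frac{2(\ell+1)}{m+1}}\right)
\]
with $C'$ independent of $N$. Letting $N\to0$, we find
$\beta+\frac{\ell+1}{m+1}\leqq1$.
\end{proof}

\end{document}
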